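\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\bsp}{\left(\begin{smallmatrix}}
\newcommand{\esp}{\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Joint spectra and abelian relations]{Joint spectra of
noncommutative rational functions:\\
abelian relations and Bol's bound}
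\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebraic relations between the eigenvalues of $d$
noncommutative rational functions evaluated at large matrices. Unless two
of the eigenvalues are algebraically dependent, the number of relations is
eventually constant, and they all come from abelian relations (in the sense
of web geometry) in the free skew field. If the functions have pairwise
independent Poisson symbols, there are at most $d(d+1)/2$ relations. For
pairwise non-proportional Lie polynomials we determine the relations
completely, and prove that their maximal number is exactly $2+d(d-1)/2$ for
every $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article concerns the joint spectrum of several noncommutative rational
functions. Let $\cU$ be the free skew field over $\C$ generated by
$x_1,\dots,x_g$, where $g\ge2$, and let $r_1,\dots,r_d\in\cU\setminus\C$.
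Substituting a tuple $X$ of $n\times n$ matrices, we obtain a rational map
\begin{equation}\label{chi}
X\mapsto \bigl(\det(t-r_1(X)),\dots,\det(t-r_d(X))\bigr)\in\C^{dn}.
\end{equation}
We denote the closure of its image by $V_n$, and the codimension of $V_n$
by $c_n$. Thus $c_n$ is the number of independent relations between the
$dn$ eigenvalues. The problem is to describe these relations, and to bound
their number, when $n$ is large.

The problem has two origins. The first is the case $d=1$. An additive
commutator has trace zero, and a multiplicative commutator has determinant
one. A less obvious relation comes from the fact, due to Derksen and
Vol\v ci\v c, that $\cU$ contains the function field of an elliptic curve
(see \cite{DV}, \cite{KV}). Klep and Vol\v ci\v c, referring to section 5.2
of \cite{DV}, record in \cite{KV} the open question whether a nonconstant
function can have two independent relations for all large $n$.

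The second is web geometry. Given pairwise independent functions
$s_1,\dots,s_d$ of two commuting variables, an abelian relation is an
identity $\sum\phi_i(s_i)\,\dd s_i=0$. Bol (\cite{Bol}, see also \cite{PP})
proved that these form a space of dimension at most $\binom{d-1}2$. This
number occurs in (\ref{chi}) for $r_i=x_1+\gamma_ix_2$, because
$\tr(X_1+\gamma X_2)^m$ is a polynomial of degree $m$ in $\gamma$. However,
Bol's bound fails for noncommutative functions in general. The pair
\[
r_1=[x_1,[x_1,x_2]]+[x_1,x_2],\qquad r_2=[x_1,[x_1,x_2]]-[x_1,x_2]
\]
satisfies three relations, namely $\tr r_1=\tr r_2=0$ and
$\tr r_1^2=\tr r_2^2$. We ask what takes the place of Bol's bound.

Our first result (Theorem \ref{dichotomy}) holds for arbitrary
$r_1,\dots,r_d$. Either two eigenvalues are algebraically dependent for all
large $n$, and then $c_n\ge n/2$, or $c_n$ is eventually equal to the
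dimension of the space of identities $\sum\tr(z_i\,\dd r_i)=0$, where
$z_i\in\cU$ commutes with $r_i$ and is algebraic over $\C(r_i)$. Our second
result (Theorem \ref{general}) is that
\[
c_n\le\tbinom{d+1}2\quad\text{for all large }n,
\]
provided that the symbols of the $r_i$ in the free Poisson field are
pairwise algebraically independent. For $d=1$ this condition is empty, and
the question above has a negative answer.

Our main result (Theorems \ref{lie} and \ref{sharp}) is a complete solution
for Lie polynomials, assuming only that no two of them are proportional.
For large $n$, the variety $V_n$ is an affine space, defined by the
identities $\sum\al_i\tr r_i^m=0$ with $m\le d$. For $d\ge2$ we have
\[
c_n\le 2+\tbinom d2,
\]
and equality is attained for every $d\ge 2$, already with two variables.
The exact bound therefore exceeds Bol's by $d+1$.

Two points remain open for general rational functions. We do not know
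whether a bound depending only on $d$ holds whenever $c_n$ is bounded, with
no condition on the symbols. Nor do we know whether $\binom{d+1}2$ can be
replaced by $2+\binom d2$ in Theorem \ref{general} when $d\ge3$.

Let us indicate the relation with earlier work. The model for statements of
this kind is Borel's theorem \cite{Bo} that word maps are dominant. Its
analogue for one Lie polynomial was studied in \cite{BGKP}, where dominance
is proved for polynomials which are not identities of $\mathfrak{sl}_2$.
Bre\v sar and Vol\v ci\v c \cite{BV} showed that one nonconstant rational
function has generically distinct eigenvalues. We use the irreducibility
theorem of Helton, Klep, and Vol\v ci\v c \cite{HKV}, and Proposition
\ref{bertini} is a version for rational functions of the free Bertini
theorem of \cite{Vo}. The symbols come from Lichtman's valuation \cite{Li},
which was applied to commutator problems in \cite{KV}. Lemma \ref{second}
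is an analogue of the classical fact that null Lagrangians are affine in
rank one directions, and the count of jets in Theorem \ref{general} follows
Bol.

\section{Spectral data}\label{spec}

\subsection{The free skew field.}

We begin with some standard facts (see \cite{Co}, \cite{KVV}, \cite{DM}).
The centre of $\cU$ is $\C$. Every $r\in\cU$ can be written $r=c^TA^{-1}b$,
where $b,c$ are complex vectors and $A$ is a matrix over
$R=\C\langle x_1,\dots,x_g\rangle$ which is invertible over $\cU$. For all
large $n$, $A(X)$ is invertible for generic $X\in M_n(\C)^g$. An identity
holds in $\cU$ if and only if it holds for generic matrices of infinitely
many sizes.

We fix such an expression for each $r_i$, and consider only tuples $X$ at
which the matrices $A$ are invertible. This condition passes from the
diagonal blocks to any block triangular tuple. ``Generic'' means outside a
proper Zariski closed subset, and $\C(X)$ denotes the function field of
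$M_n(\C)^g$.

The derivative of $r$ has the form
$\dd r_X(Y)=\sum_{j,l}a_{jl}(X)Y_jb_{jl}(X)$ with $a_{jl},b_{jl}\in\cU$.
For $z\in\cU$ we put $T_j(r;z)=\sum_lb_{jl}za_{jl}$, so that
\[
\tr\bigl(z(X)\,\dd r_X(Y)\bigr)=\textstyle\sum_j\tr\bigl(T_j(r;z)(X)\,Y_j\bigr).
\]
This expression is $\C$-bilinear in $r,z$, and
\begin{equation}\label{leibniz}
\begin{aligned}
T_j(uv;z)&=T_j(u;vz)+T_j(v;zu),\\
T_j(u^{-1};z)&=-T_j(u;u^{-1}zu^{-1}).
\end{aligned}
\end{equation}

\subsection{The eigenvalues.}

\begin{proposition}\label{simple} (cf.\ \cite{BV})
Let $r\in\cU\setminus\C$. For all large $n$, the characteristic polynomial
of $r(X)$ is irreducible over $\C(X)$. In particular its roots are distinct
and nonconstant.
\end{proposition}

\begin{proof}
The matrix $r(X)$ belongs to the division algebra of generic matrices,
whose centre $\C(X)^{\mathrm{PGL}_n}$ is algebraically closed in $\C(X)$.
Hence its characteristic polynomial is a power of an irreducible polynomial
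over $\C(X)$. For large $n$ it is not scalar, as $[r,x_j]\ne0$ for some
$j$. This proves the result for large primes $n$. Every large $n$ is a sum
of such primes, and a direct sum of independent generic tuples of these
sizes gives distinct eigenvalues. So the exponent is $1$ for all large $n$.
\end{proof}

We call $X$ \emph{simple} if each $r_i(X)$ has distinct eigenvalues. Near
such a point we have $dn$ holomorphic eigenvalues $\la_\mu$, where
$\mu=(i,\al)$ and $1\le\al\le n$. If $\pi_\mu$ is the corresponding
spectral projection of $r_i(X)$, then $\dd\la_\mu=\tr(\pi_\mu\,\dd r_i)$.

\begin{definition}
$N(X)=\{\xi\in\C^{dn}\mid \sum_\mu\xi_\mu\,\dd\la_\mu=0\text{ at }X\}$.
\end{definition}

Thus $\dim N(X)\ge c_n$ for every simple $X$, with equality for generic $X$.

\subsection{The centralizer.}

By Proposition \ref{simple}, the centralizer $K'$ of $r$ in $\cU$ is a
commutative field. Let $K$ be the algebraic closure of $\C(r)$ in $K'$. Let
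$\la$ be an eigenvalue of the generic matrix $r(X)$ of size $n$, and let
$K^{(n)}$ be the algebraic closure of $\C(\la)$ in $\C(X)(\la)$.

\begin{proposition}\label{bertini}
The extension $K/\C(r)$ is finite. For all large $n$, taking the eigenvalue
on the $\la$-eigenline gives an isomorphism $K\to K^{(n)}$.
\end{proposition}

\begin{proof}
Let $Q(t,X)\in\C[t,X]$ be the irreducible polynomial with $Q(\la,X)=0$. The
number of irreducible factors of $Q$ in $\overline{\C(t)}[X]$ is
$e_n=[K^{(n)}:\C(\la)]$. None of them is proportional to an element of
$\C[X]$.

Write $r=c^TA^{-1}b$ and $P=\bsp A&b\\ c^T&t\esp$. Then $Q$ divides
$\det P(X)$. Over the free algebra with coefficient field
$\overline{\C(t)}$ we can write $P=P_1\cdots P_s$, where each $P_l$ is an
atom, i.e.\ a full non-invertible matrix which is not a product of two such
matrices (\cite{Co}). By Theorem 2.9 of \cite{HKV}, the determinant of an
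atom over an algebraically closed field of characteristic zero, evaluated
at generic $n\times n$ matrices, is irreducible for all large $n$. Hence
$e_n\le s$ for large $n$. Any finite subextension $\C(r)[\theta]$ of $K$
embeds in $K^{(n)}$ for large $n$, so $K/\C(r)$ is finite. It remains to
prove that $e_n\le[K:\C(r)]$.

Let $E/\C(t)$ be a finite extension containing the coefficients of the
$P_l$, and let $B=\cU\otimes_\C E$. This ring is simple, so it embeds in
the free skew field over $E$, and the $P_l$ are injective over $B$. Suppose
that $P_l$ is also surjective. Then, for large $n$, $\det P_l(X)$ is a unit
of $\C(X)\otimes_\C E$, so it is proportional to an element of $\C[X]$.
Therefore at least $e_n$ of the $P_l$ have nonzero cokernel, and the right
$B$-module $\operatorname{coker}P=B/(t-r)B$ has length at least $e_n$.

On the other hand, this module is $\cU\otimes_{\C(t)}E$, where $t$ acts on
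$\cU$ as left multiplication by $r$. The $\cU\otimes\C(t)$-module $\cU$ is
simple, with endomorphism field $K'$. As $E/\C(t)$ is separable,
$\operatorname{coker}P$ is semisimple, with endomorphism ring
$K'\otimes_{\C(t)}E$. Its length is the number of field factors of this
ring. Since $K$ is algebraically closed in $K'$, this is the number of
factors of $K\otimes_{\C(t)}E$, which is at most $[K:\C(r)]$.
\end{proof}

We write $K_i=\C(r_i)[\theta_i]$ for the field attached to $r_i$. We fix
$n_0$ such that, for $n\ge n_0$, the $\theta_i$ are generically defined and
Propositions \ref{simple} and \ref{bertini} hold for all $r_i$. All blocks
below have size at least $n_0$. A direct sum of independent generic blocks
is then simple, and any given element of $K_i$ is defined at such a sum.

\section{The space of spectral data}\label{space}

In this section we relate $c_n$ to a vector space which does not involve $n$.

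\subsection{Abelian relations.}

\begin{definition}
An \emph{abelian relation} is an element
$z=(z_1,\dots,z_d)$ of $K_1\times\dots\times K_d$ such that
\begin{equation}\label{abel}
\textstyle\sum_iT_j(r_i;z_i)=0,\qquad j=1,\dots,g.
\end{equation}
The dimension over $\C$ of the space of abelian relations is the
\emph{rank} of $r_1,\dots,r_d$.
\end{definition}

Let $z_\mu(X)$ be the eigenvalue of $z_i(X)$ on the image of $\pi_\mu$,
where $\mu=(i,\al)$. Then (\ref{abel}) says that $(z_\mu(X))_\mu\in N(X)$
for generic $X$ of every large size.

\begin{lemma}\label{lower}
If the rank is at least $h$, then $c_n\ge h$ for all large $n$.
\end{lemma}

\begin{proof}
Consider an $h$-dimensional space of abelian relations. We can choose $h$
generic blocks, one after another, so that no nonzero element of this space
vanishes at all of them. Adding one more generic block, we obtain a point
of any large size at which evaluation is injective. It is then injective at
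generic points of that size.
\end{proof}

\begin{proposition}\label{dependent}
Suppose that, for infinitely many $n$, there exist $\mu\ne\mu'$ such that
$\la_\mu,\la_{\mu'}$ are algebraically dependent. Then this is so for all
large $n$, we have $c_n\ge n/2$ for all large $n$, and the rank is infinite.
\end{proposition}

\begin{proof}
We may assume that the two eigenvalues belong to fixed $r_i$ and $r_k$,
possibly with $i=k$. Let $Q(\la,\la')$ be an irreducible polynomial, not
proportional to $\la-\la'$ if $i=k$. We call eigenvalues $\la$ of $r_i(X)$
and $\la'$ of $r_k(X)$ partners if $Q(\la,\la')=0$. By Proposition
\ref{simple}, for generic $X$ of size $n$ every $\la$ has the same number
$\nu_Q(n)$ of partners.

Let us specialize $X$ to a generic direct sum of blocks of sizes $m$ and
$n-m$. Partners remain partners. They lie in the same block, because
eigenvalues from different blocks are algebraically independent. Hence
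\[
\nu_Q(n)\le\nu_Q(m)\quad\text{if } m\ge n_0,\ n\ge m+n_0.
\]
For $m=n_0$ only finitely many $Q$, up to scalars, have $\nu_Q(m)>0$. So
there is one $Q$ such that $\nu_Q(n)$ is positive for infinitely many $n$.
By the inequality, $\nu_Q(n)$ is then positive and constant for large $n$.

For a polynomial $f(\la,\la')$, let $u_f$ be the sum of $f$ over the
partners of a given $\la$, and let $v_f$ be the sum of $f$ over the
partners of a given $\la'$. By Proposition \ref{bertini} these are elements
of $K_i$ and $K_k$. They do not depend on the large size $n$, since no new
partners appear in the above specialization once $\nu_Q$ is constant. We
have $\tr u_f=\tr v_f$. Differentiating, we obtain an abelian relation with
$\dd u_f/\dd r_i$ in position $i$ and $-\dd v_f/\dd r_k$ in position $k$
(their sum, if $i=k$).

At a generic $X$ we can prescribe the $1$-jets of $f$ at all pairs of
partners. The values of our relations in $N(X)$ therefore include a nonzero
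vector with support equal to any given pair. They span a space of dimension
at least $n/2$, and the result follows.
\end{proof}

Until Theorem \ref{dichotomy} we assume the opposite. After increasing
$n_0$, this means:
\begin{equation}\label{web}
\text{for generic $X$, no two of the $\dd\la_\mu$ are proportional.}
\end{equation}

\subsection{Triangular matrices.}

Let $X\oplus X'$ be simple, and let $\tilde X=\bsp X&Y\\0&X'\esp$. We use
primes for the data of $X'$. Let $\Phi(\xi,\xi';Y,Y')$ be the derivative of
$\sum\xi_\mu\la_\mu+\sum\xi'_\mu\la'_\mu$ at $\tilde X$ in the direction
$\bsp0&0\\Y'&0\esp$. Then
\[
N(\tilde X)=\{(\xi,\xi')\in N(X)\oplus N(X')\mid
\Phi(\xi,\xi';Y,\cdot)=0\}.
\]
Conjugation by block scalar matrices shows that $\Phi$ is bilinear in
$Y,Y'$. It is therefore a mixed second derivative at $X\oplus X'$, and is
unchanged when the two blocks are exchanged. We write $\Phi(\xi,\xi')=0$ if
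it vanishes for all $Y,Y'$.

Modulo $\epsilon^2$ we have
\[
r_i\begin{pmatrix}X&Y\\ \epsilon Y'&X'\end{pmatrix}
=\begin{pmatrix}r_i(X)+\epsilon C_i&B_i+\epsilon\,*\\
\epsilon B_i'&r_i(X')+\epsilon C_i'\end{pmatrix}.
\]
The coefficients are regular even when $X,X'$ share eigenvalues. For $X'=X$
we have $B_i=\dd r_i(Y)$ and $B_i'=\dd r_i(Y')$. First order perturbation
of the eigenvalues gives
\begin{equation}\label{phi}
\begin{aligned}
\Phi={}&\sum_{i,\al,\beta}
\frac{\xi_{i\al}-\xi'_{i\beta}}{\la_{i\al}-\la'_{i\beta}}
\tr(\pi_{i\al}B_i\pi'_{i\beta}B_i')\\
&+\sum_{i,\al}\xi_{i\al}\tr(\pi_{i\al}C_i)
+\sum_{i,\beta}\xi'_{i\beta}\tr(\pi'_{i\beta}C_i').
\end{aligned}
\end{equation}

\begin{lemma}\label{pole}
Fix generic $X,X''$, where $X''$ may be absent, and fix a vector $\xi$. Let
$X'$ vary near $X\oplus X''$, and let $\xi'(X')$ be holomorphic there.
Suppose that $\Phi(\xi,\xi'(X'))=0$ for generic $X'$. Then, for each index
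$\mu$ of $X$, we have $\xi'_\mu=\xi_\mu$ on the germ of the hypersurface
$\la'_\mu(X')=\la_\mu(X)$.
\end{lemma}

\begin{proof}
These hypersurfaces are the only possible poles of (\ref{phi}) near
$X\oplus X''$. They are smooth and distinct, by (\ref{web}), and each
occurs in just one term. Take $Y,Y'$ supported on the summand $X$. At
$X'=X\oplus X''$ the trace in that term is
$\dd\la_\mu(Y)\,\dd\la_\mu(Y')$, which is nonzero for generic $Y,Y'$. So
$\xi_\mu-\xi'_\mu$ must vanish on the hypersurface.
\end{proof}

\begin{proposition}\label{graph}
There exist $h,n_1$ such that $c_n=h$ for $n\ge n_1$. If $X,X',Y$ are
generic, and $X,X'$ have sizes at least $n_1$, then $N(\tilde X)$ is the
graph of an isomorphism $N(X)\to N(X')$.
\end{proposition}

\begin{proof}
Call a pair of sizes $(a,b)$ rigid if there is a simple $\tilde X$, with
blocks of these sizes, such that the projection $N(\tilde X)\to N(X')$ is
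injective. Injectivity means that the differentials at $\tilde X$ of the
eigenvalues of the first block are independent. This is an open condition,
so it then holds generically.

First, $(a,b)$ is rigid if $b\ge da^2+n_0$. Indeed, let $X$ be generic of
size $a$. If $\xi\ne0$, then Lemma \ref{pole} with $\xi'=0$ shows that
$\Phi(\xi,0;Y,\cdot)\ne0$ for generic $Y$ and generic $X'$ of size $a$. We
can thus choose $da$ generic pairs $(X',Y)$ for which the maps
$\xi\mapsto\Phi(\xi,0;Y,\cdot)$ have no common kernel. For the second blockwe take the direct sum of these $X'$ and one further generic block. As
$\Phi$ is additive over these summands, the assertion follows.

Next, if $(a,b)$ and $(b,c)$ are rigid, so is $(a+b,c)$. To see this,
consider
\begin{equation}\label{three}
\hat X=\begin{pmatrix}X&Y_{12}&Y_{13}\\0&X'&Y_{23}\\0&0&X''\end{pmatrix}
\end{equation}
with generic blocks of sizes $a,b,c$. An element $(\xi,\xi',\xi'')$ of
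$N(\hat X)$ restricts to elements of the spaces $N$ of the upper left and
lower right $2\times2$ corners. So $\xi''=0$ implies $\xi'=0$, and then
$\xi=0$.

Now choose coprime $a_1,a_2\ge n_0$. Choose $b_0$ such that $(a_1,b)$ and
$(a_2,b)$ are rigid for all $b\ge b_0$. Choose $b_1$ such that $(b_0,c)$ is
rigid for all $c\ge b_1$. By induction, $(b,c)$ is rigid for all
$b\in b_0+\N a_1+\N a_2$ and all $c\ge b_1$. Thus every pair of large sizes
is rigid. Reversing the order of the blocks, the same argument shows that
$N(\tilde X)\to N(X)$ is generically injective too.

It follows that there is an $m$ such that $c_{a+b}\le c_a$ for all
$a,b\ge m$. Hence $c_n=h$ for all large $n$, where $h=\min_{a\ge m}c_a$.
As $\dim N(\tilde X)\ge h$, both projections are isomorphisms for large
sizes.
\end{proof}

\subsection{The number of relations.}

\begin{theorem}\label{dichotomy}
Let $r_1,\dots,r_d\in\cU\setminus\C$. Exactly one of the following holds.

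\noindent(i) The rank is infinite. For all large $n$, two of the
eigenvalues are algebraically dependent, and $c_n\ge n/2$.

\noindent(ii) The rank is finite, and it is equal to $c_n$ for all large
$n$. For generic $X$ of large size, evaluation identifies the space of
abelian relations with $N(X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{dependent} we may assume (\ref{web}). Let $h,n_1$ be as
in Proposition \ref{graph}. In view of Lemma \ref{lower} and its proof, it
suffices to construct $h$ independent abelian relations.

Consider (\ref{three}), where $X,X',X''$ are generic of sizes at least
$n_1$, and $Y_{12},Y_{23}$ are generic. The triples $(\xi,\xi',\xi'')$
related by the isomorphisms of the two corners form an $h$-dimensional
space, which does not depend on $Y_{13}$. It contains $N(\hat X)$, and
$\dim N(\hat X)\ge h$. So it equals $N(\hat X)$ for every $Y_{13}$.

For such a triple, differentiate the corresponding linear combination of
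eigenvalues at $\hat X$ in the direction of a lower left block $Y_{31}$.
By invariance under block scalars, the result is the sum of
$\Phi(\xi,\xi'';Y_{13},Y_{31})$ and a term which is trilinear in
$Y_{12},Y_{23},Y_{31}$. It vanishes for all $Y_{13}$, so
$\Phi(\xi,\xi'')=0$. This has two consequences. The isomorphism of
Proposition \ref{graph} is independent of $Y$, being characterized by the
equation $\Phi=0$. Moreover, for a generic triple, these isomorphisms are
compatible with composition.

Fix a point $X^0$ of size $n_1$, outside countably many proper
subvarieties, and let $\eta\in N(X^0)$. For generic $X$ of any size
$n\ge n_1$, let $\xi(X)\in N(X)$ be the image of $\eta$. Taking $X^0$ as
the middle block, we find that
\begin{equation}\label{flat}
\Phi(\xi(X),\xi(X'))=0
\end{equation}
for generic $X,X'$ of any sizes at least $n_1$.

The matrices $\sum_\al\xi_{i\al}\pi_{i\al}$ are the unique solution of a
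linear system which does not depend on the labelling of the eigenvalues.
Hence they are rational in $X$, and the $\xi_{i\al}$, for fixed $i$, are
the conjugates of one element of $\C(X)(\la_{i1})$. Apply Lemma \ref{pole}
to (\ref{flat}), with $X''$ absent. It shows that $\xi_\mu$ is locally
constant on the level sets of $\la_\mu$, hence algebraic over
$\C(\la_\mu)$. By Proposition \ref{bertini}, $\xi$ is given in size $n$ by
an element $z^{(n)}\in\prod K_i$.

Now apply Lemma \ref{pole} with $X$ of size $n$ and $X''$ of size
$n'-n\ge n_0$. This is permitted, as $z^{(n')}$ is defined at
$X\oplus X''$. We obtain $z^{(n')}(X)=z^{(n)}(X)$, so $z^{(n')}=z^{(n)}$.
Thus $z=z^{(n)}$ is independent of $n$, and it is an abelian relation. The
linear map $\eta\mapsto z$ is injective, which completes the proof.
\end{proof}

\section{Main Results}\label{main}

By Theorem \ref{dichotomy}, our problem is now to solve (\ref{abel}) in
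$\cU$. We shall do this by passing to leading terms, which requires some
preparation.

\subsection{Symbols.}

Let $L=\bigoplus_{N\ge1}L_N$ be the free Lie algebra on $x_1,\dots,x_g$,
graded by length, so that $R$ is its enveloping algebra. For $a\in R$, let
$\deg a$ be the least $m$ such that $a$ is a linear combination of products
of at most $m$ elements of $L$. The associated graded ring is the symmetric
algebra $S$ of $L$. We regard a homogeneous basis $\{e\}$ of $L$ as a set
of variables for $S$, and write $|e|$ for the length of $e$. Every variable
has degree $1$. Let $F$ be the fraction field of $S$.

The adjoint action of $L$ extends to actions of $R$ on $L$, $F$, and $\cU$,
all written $u\cdot f$. Let $u\mapsto u^*$ be the anti-automorphism of $R$
with $x_j^*=-x_j$. For $a\in L$, the Fox derivatives $\partial_ja\in R$ are
defined by $a=\sum(\partial_ja)x_j$. They satisfy
$\partial_j[a,b]=a\,\partial_jb-b\,\partial_ja$, and induction on length
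gives
\begin{equation}\label{lieT}
T_j(a;z)=(\partial_ja)^*\cdot z\qquad(a\in L).
\end{equation}

\begin{definition}
For a $1$-form $\om=\sum\om_e\,\dd e$ with coefficients in $F$, the
\emph{Euler expressions} are
$E_j(\om)=\sum_e(\partial_je)^*\cdot\om_e$, for $j=1,\dots,g$.
\end{definition}

By a theorem of Lichtman \cite{Li}, $\deg$ extends to a function
$\cU\setminus\{0\}\to\Z$ such that $\deg uv=\deg u+\deg v$ and
$\deg(u+v)\le\max(\deg u,\deg v)$. We put $\deg0=-\infty$, and write
$\si(u)$ for the class of $u\ne0$ in $\gr\cU$.

\begin{proposition}\label{symbol}
The ring $\gr\cU$ is the subring of $F$ spanned by the homogeneous
fractions. For nonzero $r,z\in\cU$ we have
$\deg T_j(r;z)\le\deg r+\deg z-1$, and the class of $T_j(r;z)$ in this
degree is $E_j(\si(z)\,\dd\si(r))$.
\end{proposition}

\begin{proof}
Let $\|\ \|:\cU\to\Z\cup\{-\infty\}$ satisfy $\|u\|\ge\deg u$,
$\|uv\|\le\|u\|+\|v\|$, and $\|u+v\|\le\max(\|u\|,\|v\|)$. Suppose that it
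agrees with $\deg$ on $R$ and on the inverses of nonzero elements of $R$.
We claim that the fractions $ab^{-1}$, with $a,b\in R$, are dense for
$\|\ \|$.

We use Cohn's approximate Ore condition. For any $m$ we have
$ab^m=ba'+c$, where $a'\in R$ and $c=[\dots[a,b],\dots,b]$ has degree at
most $\deg a+m\deg b-m$. Thus
\[
\|b^{-1}a-a'b^{-m}\|\le\deg a-\deg b-m .
\]
It follows that a product of two fractions is a limit of fractions. The
same holds for a sum, as
$a_1b_1^{-1}+a_2b_2^{-1}=(a_1b_1^{-1}b_2+a_2)b_2^{-1}$. If fractions $f$
tend to $u\ne0$, then eventually $\|f^{-1}\|=-\deg u$, and
$u^{-1}-f^{-1}=u^{-1}(f-u)f^{-1}$ tends to zero. So the closure of the set
of fractions is a skew field containing $R$, which proves the claim.

Taking $\|\ \|=\deg$ gives the first assertion. In particular $\gr\cU$ is
commutative, so the action of $R$ on $\cU$ does not increase degrees, and
it induces the given action on $F$. By (\ref{lieT}) the second assertion
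holds for $r\in L$. By (\ref{leibniz}) it holds for $r\in R$, and then for
fractions. Finally, let
\[
\|u\|=\max\Bigl(\deg u,\ \sup_{j,\,z\ne0}
\bigl(\deg T_j(u;z)-\deg z+1\bigr)\Bigr).
\]
The supremum is bounded above, as $T_j(u;z)$ is a finite sum of terms
$bza$. This function satisfies the hypotheses of the claim, by
(\ref{leibniz}). So there is a fraction $f$ with $\|r-f\|<\deg r$, and the
assertion for $r$ follows from that for $f$.
\end{proof}

If $r\notin\C$ and $\si(r)$ is a constant $c$, then $r-c$ has negative
degree, so its symbol is nonconstant. Subtracting constants does not affect
$c_n$ or the rank. We shall therefore assume that each $s_i=\si(r_i)$ is
nonconstant.

\begin{definition}
The functions $r_1,\dots,r_d$ are \emph{transversal} if $s_i,s_k$ are
algebraically independent whenever $i\ne k$.
\end{definition}

A single function is always transversal. So are nonzero, pairwise
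non-proportional elements of $L$, for which $s_i=r_i$. So are polynomials
whose parts of highest word length become pairwise algebraically
independent when the variables are made to commute.

Let $\cS$ be the space of tuples $\phi=(\phi_1,\dots,\phi_d)$, where
$\phi_i\in F$ is algebraic over $\C(s_i)$, such that
\begin{equation}\label{euler}
E_j\bigl(\textstyle\sum_i\phi_i\,\dd s_i\bigr)=0,\qquad j=1,\dots,g.
\end{equation}
We write $\phi_i'=\dd\phi_i/\dd s_i$.

\begin{lemma}\label{leading}
The rank is at most $\dim_\C\cS$.
\end{lemma}

\begin{proof}
Given a nonzero abelian relation $z$, let $w=\max_i(\deg z_i+\deg r_i)$.
Put $\phi_i=\si(z_i)$ if $i$ attains the maximum, and $\phi_i=0$ otherwise.
The leading part of a polynomial equation between $r_i$ and $z_i$ shows
that $\phi_i$ is algebraic over $\C(s_i)$. By Proposition \ref{symbol},
$\phi\in\cS$. Any finite-dimensional space of abelian relations has a basis
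adapted to the filtration by $w$, and the corresponding tuples $\phi$ are
linearly independent.
\end{proof}

\subsection{The Euler equations.}

The equations (\ref{euler}) can have arbitrarily high order. We shall
extract from them one equation of first order in $\phi$. The next lemma
ensures that it is nontrivial.

\begin{lemma}\label{aniso}
Let $a$ be a nonzero element of the free Lie algebra on $x_1,\dots,x_g$
over a field of characteristic zero. Then $(\partial_ja)^*\cdot a\ne0$ for
some $j$.
\end{lemma}

\begin{proof}
Let $\fa$ be the term of the derived series such that
$a\in\fa\setminus[\fa,\fa]$, and let $D$ be the enveloping algebra of the
quotient by $\fa$. By the Magnus--Shmel'kin embedding theorem \cite{Sh},
the Fox derivatives give an injective homomorphism of left $D$-modules
$\fa/[\fa,\fa]\to D^g$. Hence the image $u\in D$ of some $\partial_ja$ is
nonzero. The $j$-th component of the image of $(\partial_ja)^*\cdot a$ is
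$u^*u$. This is nonzero, because $D$ is a domain.
\end{proof}

Let $N$ be the greatest length of a variable on which some $s_i$ depends.
Let $I$ be the set of $i$ such that $s_i$ depends on a variable of length
$N$.

\begin{lemma}\label{second}
There exist derivations $v_1,\dots,v_g$ of $F$ with constant coefficients,
and a bilinear form $q$ on $L_N$, with the following property. For all
$\phi_i\in F$ algebraic over $\C(s_i)$,
\begin{equation}\label{LH}
\sum_jv_jE_j\Bigl(\sum_i\phi_i\,\dd s_i\Bigr)
=\sum_{i\in I}(a_i\phi_i'+b_i\phi_i),
\end{equation}
where
\[
a_i=\sum_{|e|=|e'|=N}q(e,e')\frac{\partial s_i}{\partial e}
\frac{\partial s_i}{\partial e'},\qquad
b_i=\sum_{|e|=|e'|=N}q(e,e')\frac{\partial^2s_i}{\partial e\,\partial e'},
\]
and $a_i\ne0$ for every $i\in I$.
\end{lemma}

\begin{proof}
Let $\om=\sum\phi_i\,\dd s_i$. Its coefficients involve only variables of
length at most $N$, and $\om_e=0$ for $|e|>N$. Take linear forms $v_j$ on
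$L_{2N-1}$, regarded as derivations which annihilate the variables of other
lengths. Put $q(e,e')=\sum_jv_j((\partial_je)^*\cdot e')$. We claim that
\[
\sum_jv_jE_j(\om)=\sum_{|e|=|e'|=N}q(e,e')\,\partial\om_e/\partial e'.
\]

For $N=1$ this is immediate, so let $N\ge2$. The terms of $E_j(\om)$ with
$|e|=1$ are annihilated by $v_j$. For $|e|\ge2$, the element
$u=(\partial_je)^*$ is a combination of words of length $|e|-1$. By the
chain rule, $u\cdot\om_e$ is the sum of
$\sum_{e'}(\partial\om_e/\partial e')\,u\cdot e'$ and terms involving
higher derivatives of $\om_e$. In the latter, the letters of each word are
distributed over at least two variables, so only lengths at most $2N-2$
occur. Variables of length $2N-1$ therefore occur only in the factors
$u\cdot e'$ with $|e|=|e'|=N$. This proves the claim, and (\ref{LH})
follows.

For $i\in I$, the element $e_i=\sum_{|e|=N}(\partial s_i/\partial e)\otimes e$
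of the free Lie algebra $F\otimes L$ over $F$ is nonzero. Extending all
operations $F$-linearly, we have
$a_i=\sum_jv_j((\partial_je_i)^*\cdot e_i)$. By Lemma \ref{aniso}, this
vanishes only for $(v_1,\dots,v_g)$ in a proper subspace. A generic choice
thus makes every $a_i$ nonzero.
\end{proof}

\begin{theorem}\label{general}
Let $r_1,\dots,r_d\in\cU\setminus\C$ be transversal. Then
$c_n\le\binom{d+1}2$ for all large $n$.
\end{theorem}

\begin{proof}
By Theorem \ref{dichotomy} and Lemma \ref{leading}, it suffices to prove
that $\dim\cS\le\binom{d+1}2$. We use induction on $d$. Let $k=|I|$. The
projection $(\phi_i)_{i\in I}$ of an element of $\cS$ satisfies
\[
\textstyle\sum_{i\in I}(a_i\phi_i'+b_i\phi_i)=0 .
\]

Consider a finite-dimensional space of solutions of this equation. Only
finitely many variables are involved. Choose a point $o$ at which all the
functions are regular, the $a_i$ are nonzero, and the $\dd s_i$ are nonzero
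and pairwise non-proportional. Near $o$, each $\phi_i$ is a power series in
$s_i-s_i(o)$. We filter the space by the minimum of the orders of these $k$
series.

The graded piece of order $0$ has dimension at most $k$. Suppose that all
$\phi_i$ have order at least $l\ge1$, and let $\al_i$ be the coefficient of
$(s_i-s_i(o))^l$. The terms of degree $l-1$ at $o$ give
\[
\textstyle\sum_{i\in I}a_i(o)\,\al_i\,(\dd s_i|_o)^{l-1}=0 .
\]
The $(l-1)$-th powers of $k$ pairwise non-proportional linear forms span a
space of dimension at least $\min(k,l)$. So this piece has dimension at
most $\max(k-l,0)$. Summing over $l$, the projection of $\cS$ has dimension
at most $\binom{k+1}2$.

Its kernel is the space $\cS$ for the remaining $d-k$ functions. Hence
\begin{equation}\label{split}
\dim\cS\le\tbinom{k+1}2+\tbinom{d-k+1}2\le\tbinom{d+1}2,
\end{equation}
as required.
\end{proof}

\subsection{Lie polynomials.}

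From now on $r_1,\dots,r_d$ are nonzero, pairwise non-proportional elements
of $L$. They need not be homogeneous. For $m\ge1$, let
\[
\cS_m=\{\al\in\C^d\mid (\al_ir_i^{m-1})_i\in\cS\}.
\]

The symmetrization map $S\to R$ is an isomorphism of $L$-modules, and it
preserves powers of elements of $L$. By (\ref{lieT}), it takes the left
side of (\ref{euler}), for $\phi_i=\al_ir_i^{m-1}$, to the left side of
(\ref{abel}), for $z_i=\al_ir_i^{m-1}$. Thus $\al\in\cS_m$ if and only if
$(\al_ir_i^{m-1})_i$ is an abelian relation. Since $r_i(0)=0$, this means
that
\begin{equation}\label{power}
\textstyle\sum_i\al_i\tr r_i(X)^m=0
\end{equation}
for all matrices $X$ of all sizes. We use the power sums $\tr r_i^m$, for
$1\le m\le n$, as coordinates on the target of (\ref{chi}).

\begin{theorem}\label{lie}
For all large $n$, the variety $V_n$ is the linear subspace defined by the
equations (\ref{power}) with $\al\in\cS_m$ and $1\le m\le d$. In particular
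$c_n=\sum_{m=1}^d\dim\cS_m$.
\end{theorem}

\begin{proof}
Let $J\subseteq\{1,\dots,d\}$. We claim that if all
$E_j(\sum_{i\in J}\phi_i\,\dd r_i)$ are polynomials of degree at most
$d-1$, then each $\phi_i$, for $i\in J$, is a polynomial in $r_i$ of degree
at most $d-1$.

Apply Lemma \ref{second} to the functions indexed by $J$. Here the $a_i$
are nonzero constants and the $b_i$ vanish. So $\sum_{i\in I}a_i\phi_i'$ is
a polynomial of degree at most $d-2$. Let $k=|I|$, and fix $i\in I$. For
each other $l\in I$, choose a constant derivation which annihilates $r_l$
but not $r_i$. Applying these $k-1$ derivations, we find that
$\phi_i^{(k)}$ is a polynomial of degree at most $d-1-k$ (zero, if $k=d$).
As it depends only on $r_i$, it follows that $\phi_i$ is a polynomial in
$r_i$ of degree at most $d-1$.

The action of $R$ on $S$ preserves degrees, so $E_j(\phi_i\,\dd r_i)$ is a
polynomial of degree at most $d-1$ for each $i\in I$. We may thus replace
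$J$ by $J\setminus I$, and the claim follows by induction.

By the claim, and again because degrees are preserved, we have
$\cS\cong\bigoplus_{m=1}^d\cS_m$. Every element of this sum gives an
abelian relation. By Lemma \ref{leading} and Theorem \ref{dichotomy},
$c_n=\sum\dim\cS_m$ for large $n$. The linear subspace in the statement
contains $V_n$ and has the same codimension, so the two are equal.
\end{proof}

We can now give the exact analogue of Bol's bound.

\begin{theorem}\label{sharp}
Let $d\ge2$, and let $r_1,\dots,r_d$ be pairwise non-proportional Lie
polynomials. Then $c_n\le2+\binom d2$ for all large $n$. Equality holds for
\[
r_i=[x_1,[x_1,x_2]]+\gamma_i[x_1,x_2],
\]
where $\gamma_1,\dots,\gamma_d$ are any distinct complex numbers with sum
zero.
\end{theorem}

\begin{proof}
Put $h_m=\dim\cS_m$, so that $c_n=\dim\cS=\sum_{m=1}^dh_m$. If
$I\ne\{1,\dots,d\}$, the first inequality of (\ref{split}) gives
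$c_n\le1+\binom d2$. So let $I=\{1,\dots,d\}$. We have $h_1\le d$. For
$m\ge2$, Lemma \ref{second} shows that every $\al\in\cS_m$ satisfies
\begin{equation}\label{last}
\textstyle\sum_ia_i\al_ir_i^{m-2}=0\quad\text{in }S,
\end{equation}
where the $a_i$ are nonzero constants. Let $W\subset L$ be the span of the
$r_i$.

Suppose first that $\dim W\ge3$. The dimension of the span of the $r_i^l$
is the Hilbert function of $d$ distinct points of $\mathbb P(W)$, so it
increases strictly with $l$ until it reaches $d$. It is therefore at least
$\min(d,l+2)$ for $l\ge1$. Hence $h_2\le d-1$, and $h_m\le d-m$ for
$3\le m\le d$. This gives
\[
c_n\le 2d-1+\tbinom{d-2}2=2+\tbinom d2 .
\]

Suppose now that $\dim W=2$. The solutions of (\ref{last}) form a space of
dimension $d-m+1$ for $2\le m\le d$. In particular $h_d\le1$. Let
$P=\sum q(e,e')\,\partial^2/\partial e\,\partial e'$. There is a quadratic
form $\bar q$ on $W$ such that $P(u^m)=m(m-1)\bar q(u)u^{m-2}$ for
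$u\in W$, and $\bar q(r_i)=a_i$. Choose a nonzero $u\in W$ with
$\bar q(u)=0$.

For $2\le m\le d-1$, the $r_i^m$ span the $m$-th symmetric power of $W$, so
we can write $u^m=\sum\al_ir_i^m$ in $S$. Applying $P$, we see that $\al$
satisfies (\ref{last}). However, $\al\notin\cS_m$. Otherwise all
$E_j(u^{m-1}\dd u)$ would vanish, whereas Lemma \ref{second}, applied to
the single function $u$, allows only constant solutions $\phi$. Hence
$h_m\le d-m$, and
\[
c_n\le d+\textstyle\sum_{m=2}^{d-1}(d-m)+1=2+\tbinom d2 .
\]

It remains to examine the example. Put $a=[x_1,x_2]$ and $p=[x_1,a]$. Each
$r_i$ has trace zero, so $h_1=d$. For $m\ge2$, the expression
$\tr(p+\gamma a)^m$ is a polynomial of degree at most $m$ in $\gamma$. The
coefficient of $\gamma^{m-1}$ is
\[
m\tr(pa^{m-1})=\tr[x_1,a^m]=0 .
\]
So the vector $(\tr r_i^m)_i$ always lies in the span of the $m$ vectors
$(\gamma_i^l)_i$ with $0\le l\le m$ and $l\ne m-1$. Thus $h_m\ge d-m$. For
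$m=d$ these vectors are linearly dependent, because
$\prod(\gamma-\gamma_i)$ has no term in $\gamma^{d-1}$. Thus $h_d\ge1$.
Adding these inequalities gives $c_n\ge2+\binom d2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKP} T.~Bandman, N.~Gordeev, B.~Kunyavski\u\i, and E.~Plotkin,
\emph{Equations in simple Lie algebras}, J. Algebra \textbf{355} (2012),
67--79.

\bibitem{Bol} G.~Bol, \emph{On $n$-webs of curves in a plane},
Bull. Amer. Math. Soc. \textbf{38} (1932), 855--857.

\bibitem{Bo} A.~Borel, \emph{On free subgroups of semi-simple groups},
Enseign. Math. \textbf{29} (1983), 151--164.

\bibitem{BV} M.~Bre\v sar and J.~Vol\v ci\v c, \emph{Matrix evaluations of
noncommutative rational functions and Waring problems}, Selecta Math.
(2025).

\bibitem{Co} P.~M.~Cohn, \emph{Free Ideal Rings and Localization in General
Rings}, Cambridge Univ. Press, 2006.

\bibitem{DM} H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for
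matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem{DV} H.~Derksen and J.~Vol\v ci\v c, \emph{Invariants of finite
groups acting on (free) skew fields}, preprint, 2025 (cited here following
\cite{KV}).

\bibitem{HKV} J.~W.~Helton, I.~Klep, and J.~Vol\v ci\v c,
\emph{Factorization of noncommutative polynomials and Nullstellens\"atze
for the free algebra}, Int. Math. Res. Not. (2022), 343--372.

\bibitem{KVV} D.~S.~Kaliuzhnyi-Verbovetskyi and V.~Vinnikov,
\emph{Noncommutative rational functions, their difference-differential
calculus and realizations}, Multidimens. Syst. Signal Process. \textbf{23}
(2012), 49--77.

\bibitem{KV} I.~Klep and J.~Vol\v ci\v c, \emph{Commutators in free skew
fields}, arXiv:2611.13357.

\bibitem{Li} A.~I.~Lichtman, \emph{On universal fields of fractions for
free algebras}, J. Algebra \textbf{231} (2000), 652--676.

\bibitem{PP} J.~V.~Pereira and L.~Pirio, \emph{An Invitation to Web
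Geometry}, IMPA Monographs 2, Springer, 2015.

\bibitem{Sh} A.~L.~Shmel'kin, \emph{Wreath products of Lie algebras and
their application in the theory of groups}, Trudy Moskov. Mat. Obshch.
\textbf{29} (1973), 247--260.

\bibitem{Vo} J.~Vol\v ci\v c, \emph{Free Bertini's theorem and
applications}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3661--3671.

\end{thebibliography}

\end{document}
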